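# Magnetic Schrödinger operator with a fast decaying potential: an elementary proof of the sharp eigenvalue asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ivrii's asymptotics, with its remainder estimate, for the eigenvalues of an odd-dimensional magnetic Schrödinger operator which accumulate at the bottom of the essential spectrum. A variational argument reduces the problem to a scalar Toeplitz operator, and a Berry–Esseen estimate for coherent states counts its eigenvalues.

## 1. Introduction

Our subject is Theorem 10.13 of [Ivr], stated there under the heading "The main theorem". (Items 10.*n* carry the labels 24-4-*n* in the TeX source.) It says that each magnetic line carries one weakly bound state, and that counting these states gives the eigenvalue asymptotics with a sharp remainder. For power decay in dimension 3 the remainder is $O(1)$.

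The only earlier proof we know is that of [Ivr]. It block-diagonalizes a propagator with an operator-valued symbol, and then invokes microhyperbolic propagation, Tauberian theory and successive approximations from Ivrii's monograph. The proof below uses no pseudodifferential calculus and no parametrix. Its tools are the variational principle, the formulas of Duhamel and Gronwall, and Esseen's smoothing inequality.

Section 2 contains the statement and compares it with the printed one, in which two conditions need correction. In Section 3 we pass to a Toeplitz operator, and in Section 4 we count the eigenvalues of such operators. Section 5 combines the two steps. The Appendix, which the proof does not use, shows that the anisotropy of the metric has to be restricted.

## 2. Preliminary analysis

### 2.1. Assumptions

Let $d=2p+1\ge3$ and $x=(t,y)\in\mathbb R\times\mathbb R^{2p}$. Consider in $L^2(\mathbb R^d)$ the operator
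$$A=\sum_{j,l}(D_j-V_j)g^{jl}(D_l-V_l)+V \tag{2.1}$$
with smooth real coefficients and a uniformly positive definite matrix $g=(g^{jl})$. Outside a compact set the magnetic field $F$ equals a constant field $F_\infty$, whose nonzero entries are $F_{2j,2j+1}=-F_{2j+1,2j}=f_j>0$. Put $f_*=\sum f_j$.

Let $\gamma(y)$, $\gamma_1(y)$, $\varrho(y)$ and $\rho(x)=\varrho(y)\varrho_1(t/\gamma_1(y))$ be positive and continuous. We assume that their logarithms have $y$-gradients $O(\gamma^{-1})$, and that
$$\gamma_1\ge1,\qquad \varrho_1\le1,\qquad \int|s|\varrho_1^2(s)\,ds<\infty .$$
Put $\zeta=\varrho^2\gamma_1$, $\varepsilon=\zeta\gamma_1$ and $m=g-I$. We assume that
$$\gamma\to\infty,\quad \varepsilon\to0\qquad\text{as }|y|\to\infty, \tag{2.2}$$
$$|\partial_y^\alpha m|+|\partial_y^\alpha V|\le C_\alpha\rho^2\gamma^{-|\alpha|}\qquad\forall\alpha. \tag{2.3}$$

Let $f(x)$ be the sum of the positive eigenvalues of $ig(x)F_\infty$. It is a smooth function of $g$, because the rank is constant. The operator on a magnetic line is
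$$\mathcal L(y)=D_t\hat gD_t+V^*,\qquad \hat g=1/(g^{-1})_{11},\qquad V^*=V+f-f_* .$$
Here $\hat g$ is the value of $g^{11}$ in the adapted coordinates (10.18) of [Ivr]. Both $\hat g-1$ and $V^*$ obey the bounds (2.3). Finally, we assume that for large $|y|$
$$W(y):=-\tfrac12\int V^*dt\asymp\zeta,\qquad |\nabla W|\ge c\,\zeta\gamma^{-1}. \tag{2.4}$$

### 2.2. The main theorem

Let $\mathsf N(\eta)$ be the number of eigenvalues of $A$ below $f_*-\eta$. Let $\lambda(y)$ be the bottom of the spectrum of $\mathcal L(y)$. We shall see that for large $|y|$ it is the only negative eigenvalue. Fix a small $\epsilon>0$ and put
$$\mathcal N(\eta)=(2\pi)^{-p}f_1\cdots f_p\operatorname{mes}\{y:\lambda(y)\le-\eta\},\qquad \mathcal Z(\eta)=\bigcup_{\lambda(y)=-\eta}B(y,\epsilon\gamma(y)).$$
All constants below are independent of $\eta$.

**Theorem 2.1.** *Let the assumptions of Subsection 2.1 hold, and let $\eta>0$ be small.*

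(i) *If $\gamma\le C\gamma_1$, or if $g=I$ for large $|y|$, then*
$$|\mathsf N(\eta)-\mathcal N(\eta)|\le C\int_{\mathcal Z(\eta)}\gamma^{-2}\,dy. \tag{2.5}$$

(ii) *In every case (2.5) holds with $\gamma^{-2}+\varrho^2$ in place of $\gamma^{-2}$.*

**Remark 2.2.** (i) Statement (i) is Theorem 10.13 of [Ivr], without its additional term $C\int\gamma^{-s}dy$. Indeed, its conditions (10.11) and (10.14) make $F$ constant outside a ball. The $t$-component of its condition $|\nabla\varrho_1|\le\varrho_1\gamma^{-1}$ in (10.26) reads $|\varrho_1'|/\gamma_1\le\varrho_1/\gamma$, which forces $\gamma\le C\gamma_1$.

If only the $y$-gradient is meant in (10.26), then Statement (ii) applies. The Appendix shows that under this reading the term $\varrho^2$ cannot be omitted in general.

(ii) We take two conditions of [Ivr] in the form in which its proof uses them, rather than as printed.

- Condition (10.27) is printed as $\zeta\to0$, but the coupling constant of $\mathcal L(y)$ is $\zeta\gamma_1$. For $V=-\langle y\rangle^{3/2}\langle x\rangle^{-3}$ one has $\zeta\to0$. Yet $\mathcal L(y)$ rescales to a multiple of $D_s^2-\langle y\rangle^{1/2}\langle s\rangle^{-3}$, so it has arbitrarily many negative eigenvalues instead of one.
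- Condition (10.32) is printed with $\zeta^2$ where (2.4) has $\zeta$. The form (2.4), which is equivalent to $|\nabla W^2|\ge c\zeta^2\gamma^{-1}$, is the one that gives the microhyperbolicity condition (10.58).

We treat both statements together. Let $h=\gamma^{-2}$ in case (i) and $h=\gamma^{-2}+\varrho^2$ in case (ii). After mollifying at the scale $c\gamma$ we may assume that
$$h\ge c\gamma^{-2},\qquad h\to0\ \text{ at infinity},\qquad |\partial^\alpha h|\le C_\alpha h\gamma^{-|\alpha|}. \tag{2.6}$$
Since $\gamma\le C\gamma_1$ implies $\varrho\le C\gamma^{-1}$, in all cases
$$|m|^2+|\nabla_y^2m|\le C\rho^2h,\qquad |\nabla_ym|\le C\rho h. \tag{2.7}$$

### 2.3. The lowest Landau level

Let $P=(D_t,P')$ be the momenta of the field $F_\infty$ in the symmetric gauge. The closed form $F-F_\infty$ has compact support and $d\ge3$, so it has a compactly supported primitive. We may therefore assume that $D_j-V_j-P_j\in C_0^\infty$.

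Put $Z_j=P_{2j}\pm iP_{2j+1}$, with the sign for which $[Z_j,Z_j^*]=2f_j$. Then
$$\|P'u\|^2=\|Zu\|^2+f_*\|u\|^2. \tag{2.8}$$
Let $\mathcal F\subset L^2(\mathbb R^{2p})$ be the common kernel of the $Z_j$. Let $\Pi$ be the orthogonal projector onto it, and $\Pi^\perp=1-\Pi$. Zero is an isolated point of the spectrum of $\sum Z_j^*Z_j$, and $[Z_j,b]$ is a first derivative of $b$. Hence
$$\|\Pi^\perp u\|\le C\|Zu\|,\qquad \|\Pi^\perp(b\varphi)\|\le C\big\||\nabla b|\varphi\big\|\quad(\varphi\in\mathcal F). \tag{2.9}$$
Here $b$ may take values in a Hilbert space. Applying (2.8) to $wu$, we also get in $L^2(\mathbb R^d)$
$$\|wPu\|\le\|w(D_tu,Zu)\|+C\|wu\|\qquad\text{if }0\le w\le C,\ |\nabla_yw|\le Cw. \tag{2.10}$$

The Toeplitz operator $T_b=\Pi b$ acts in $\mathcal F$ and has the quadratic form $\int b|\varphi|^2$. We denote its negative index by $n(b)$.

## 3. Reduction to a Toeplitz operator

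Let $k=\sqrt\eta\le1$ and $\omega=k+\zeta$. For a sesquilinear form we write $\mathsf q(u)=\mathsf q(u,u)$.

### 3.1. 1D Schrödinger operator

Let $\chi(y)$ be a smooth cutoff, equal to $0$ for $|y|\le R$ and to $1$ for $|y|\ge2R$. On $H^1(\mathbb R)$ put
$$\mathsf e(u,r)=\int(u'\bar r'+k^2u\bar r)\,dt,\qquad \mathsf b_y(u,r)=\chi\int\big((\hat g-1)u'\bar r'+V^*u\bar r\big)\,dt,$$
$$\mathsf l_y=\mathsf e+\mathsf b_y,\qquad |u|_y^2=\mathsf e(u)+\int\rho^2|u|^2dt .$$
For $|y|\ge2R$, $\mathsf l_y$ is the form of $\mathcal L(y)+\eta$. Let $v_0=e^{-k|t|}$.

**Proposition 3.1.** *For a large fixed $R$ there exist real $v(\cdot,y)\in H^1(\mathbb R)$ and $M(y)$, smooth in $y$, such that*
$$v(0,y)=1,\qquad \mathsf l_y(v,r)=M\,\overline{r(0)}\quad\forall r\in H^1(\mathbb R), \tag{3.1}$$
$$|v|_y^2\le C\omega,\qquad \mathsf e\big(\partial_y^\alpha(v-v_0)\big)\le C_\alpha\varepsilon\zeta\gamma^{-2|\alpha|}, \tag{3.2}$$
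$$|\partial^\alpha(M-2k+2\chi W)|\le C_\alpha\varepsilon\omega\gamma^{-|\alpha|}. \tag{3.3}$$
*For large $|y|$ the operator $\mathcal L(y)$ has exactly one negative eigenvalue, and $\operatorname{sign}M=\operatorname{sign}(\lambda+\eta)$.*

*Proof.* Give $H_0=\{r\in H^1:r(0)=0\}$ the scalar product $\mathsf e$. We have $\mathsf e(v_0,r)=2k\overline{r(0)}$ and
$$\rho^2\le\zeta\le\varepsilon,\qquad \int\rho^2dt\le C\zeta,\qquad \int\langle t\rangle\rho^2dt\le C\varepsilon .$$
For $r\in H_0$ we have $|r(t)|^2\le|t|\mathsf e(r)$, so $\int\rho^2(|r'|^2+|r|^2)\le C\varepsilon\,\mathsf e(r)$. The same integral for $v_0$ is at most $C\zeta$.

Represent $\mathsf b_y$ on $H_0$ by an operator $B$, and $\mathsf b_y(v_0,\cdot)$ by a vector $\beta$. By (2.3) and the Cauchy–Schwarz inequality,
$$\|\partial^\alpha B\|\le C_\alpha\varepsilon\gamma^{-|\alpha|},\qquad \|\partial^\alpha\beta\|\le C_\alpha(\varepsilon\zeta)^{1/2}\gamma^{-|\alpha|}.$$
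Fix $R$ so that $\|B\|\le\frac12$. Then (3.1) and (3.2) hold with
$$v=v_0-(1+B)^{-1}\beta,\qquad M=2k+\mathsf b_y(v_0)-\mathsf e\big((1+B)^{-1}\beta,\beta\big).$$
Estimate (3.3) follows from $|v_0^2-1|\le2k|t|$ and
$$\mathsf b_y(v_0)+2\chi W=\chi\int\big((\hat g-1)k^2v_0^2+V^*(v_0^2-1)\big)\,dt .$$

Finally, $\mathsf l_y(sv+r)=M|s|^2+\mathsf l_y(r)$ for $s\in\mathbb C$ and $r\in H_0$, and $\mathsf l_y(r)\ge\frac12\mathsf e(r)$. So $\mathsf l_y$ has at most one negative direction, and its lower bound has the sign of $M$. For large $|y|$ and small $k$, (3.3) gives $M<0$. ∎

### 3.2. Variational estimates

Let $\mathsf q$ be the form of $A-f_*+\eta$ and $\mathfrak D$ its domain. Thus $\mathsf N(\eta)$ is the negative index of $\mathsf q$. Put
$$\mathcal E(u)=\|D_tu\|^2+\|Zu\|^2+\eta\|u\|^2,\qquad \mathsf l=\int\mathsf l_y\,dy,\qquad \mathfrak D_0=\{r\in\mathfrak D:\Pi r(0,\cdot)=0\}.$$

**Lemma 3.2.** *On $\mathfrak D_0$ we have $\|\rho r\|^2+\|r(0,\cdot)\|^2\le C\mathcal E(r)$. Moreover, $\mathsf q\ge c\,\mathcal E$ on a subspace of $\mathfrak D_0$ of finite codimension, independent of $\eta$.*

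*Proof.* For fixed $y$,
$$|\Pi r|^2\le|t|\int|D_t\Pi r|^2dt,\qquad |\Pi^\perp r|^2\le\int\big(|\Pi^\perp r|^2+|D_t\Pi^\perp r|^2\big)dt .$$
Together with (2.9) this gives $\int\sup_t\langle t\rangle^{-1}|r|^2dy\le C\mathcal E(r)$, and the first assertion follows.

It also gives $\int_{|x|>R'}\rho^2|r|^2\le o(1)\mathcal E(r)$ as $R'\to\infty$. Indeed, the integral of $\langle t\rangle\rho^2$ over $\{t:|x|>R'\}$ tends to $0$ uniformly in $y$, by (2.2). In the ball $|x|\le R'$, inequality (2.10) with $w=\rho$ bounds $\|r\|_{H^1}^2$ by $C_{R'}\mathcal E(r)$. By Rellich's theorem, $\|\rho r\|^2/\mathcal E(r)$ is therefore as small as we wish on a subspace of finite codimension.

By ellipticity and (2.3), $m\ge-w^2I$ with $w=\min(1-c,C\rho)$. Hence (2.10) gives
$$\mathsf q(r)\ge\mathcal E(r)-\|wPr\|^2-C\|\rho r\|\big(\|\rho Pr\|+\|\rho r\|\big)\ge c\,\mathcal E(r)-C\|\rho r\|^2 .$$
This proves the second assertion. ∎

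**Lemma 3.3.** *Let $\mathsf d=\mathsf q-\mathsf l$ and $\mathcal R(u)=\int h|u|_y^2\,dy$. If $u=\Pi u\in\mathfrak D$ and $r\in\mathfrak D_0$, then*
$$|\mathsf d(u)|\le C\mathcal R(u),\qquad |\mathsf d(u,r)|^2\le C\mathcal R(u)\mathcal E(r).$$

*Proof.* Taylor's formula gives $\hat g-1=m^{11}+O(|m|^2)$ and $f-f_*=m_0+O(|m|^2)$, where
$$m_0=\tfrac12\sum_jf_j(m^{2j,2j}+m^{2j+1,2j+1}).$$
Since $Zu=0$, for every $r\in\mathfrak D$ we get from (2.7)
$$\mathsf d(u,r)=\sum_{(j,l)\ne(1,1)}(m^{jl}P_lu,P_jr)-(m_0u,r)+O\Big(\int\rho^2h\,(|Pu|+|u|)(|Pr|+|r|)\Big). \tag{3.4}$$
The error term includes the effects of $\chi$ and of $F-F_\infty$, which are confined to bounded $|y|$. By (2.10),
$$\|\rho h^{1/2}(|Pu|+|u|)\|^2\le C\mathcal R(u).$$

(a) Let $\Pi r=0$. Then $\|Pr\|^2+\|r\|^2\le C\mathcal E(r)$ by (2.8) and (2.9). All coefficients in (3.4) are $O(\rho h^{1/2})$, so $|\mathsf d(u,r)|^2\le C\mathcal R(u)\mathcal E(r)$.

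(b) Let $\Pi r=r$. On $\mathcal F$ we have $P_{2j}=\frac12Z_j^*$ and $P_{2j+1}=\pm\frac i2Z_j^*$. For $\varphi,\psi\in\mathcal F$, commutation gives
$$(bZ_j^*\varphi,\psi)=([b,Z_j^*]\varphi,\psi),\qquad (bZ_j^*\varphi,Z_l^*\psi)=\big((2f_j\delta_{jl}b+[[Z_l,b],Z_j^*])\varphi,\psi\big).$$
So the undifferentiated coefficients in the sum in (3.4) cancel $m_0$. What remains has an integrand bounded by
$$C|\nabla_y^2m||u||r|+C|\nabla_ym|\big(|u||D_tr|+|D_tu||r|\big).$$
By (2.7), $|\mathsf d(u,r)|^2\le C\mathcal R(u)\mathcal R(r)$.

Taking $r=u$ proves the first estimate. For the second, split $r=\Pi r+\Pi^\perp r$ and note that $\mathcal R(\Pi r)\le C\mathcal E(r)$ by Lemma 3.2. ∎

**Proposition 3.4.** $\quad n(M+C\omega h)\le\mathsf N(\eta)\le n(M-C\omega h)+C.$

*Proof.* For $\varphi\in\mathcal F$ put
$$u_\varphi=\Pi(v\varphi),\qquad r_\varphi=\Pi^\perp(v\varphi),\qquad I(\varphi)=\int\omega h|\varphi|^2dy .$$
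Then $u_\varphi(0,\cdot)=\varphi$ and $r_\varphi(0,\cdot)=0$. Apply (2.9) to $v$, regarded as a function with values in $(H^1,\mathsf e)$. With (3.2) this gives $\int|r_\varphi|_y^2dy\le CI(\varphi)$, and hence $\mathcal R(u_\varphi)\le CI(\varphi)$.

By (3.1), for $r\in\mathfrak D_0$,
$$\mathsf l(u_\varphi)=\int M|\varphi|^2+\mathsf l(r_\varphi),\qquad \mathsf l(u_\varphi,r)=\big(\Pi^\perp(M\varphi),r(0,\cdot)\big)-\mathsf l(r_\varphi,r).$$
Also $\|\Pi^\perp(M\varphi)\|^2\le CI(\varphi)$, because $|\nabla M|\le C\omega\gamma^{-1}$. Lemmas 3.2 and 3.3 now yield
$$\Big|\mathsf q(u_\varphi)-\int M|\varphi|^2\Big|\le CI(\varphi),\qquad |\mathsf q(u_\varphi,r)|^2\le CI(\varphi)\mathcal E(r).$$

The first inequality proves the lower bound. Every element of $\mathfrak D$ has a unique form $u_\varphi+r$ with $r\in\mathfrak D_0$. When $r$ lies in the subspace of Lemma 3.2, completing the square gives $\mathsf q(u_\varphi+r)\ge\int M|\varphi|^2-CI(\varphi)$. This proves the upper bound. ∎

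## 4. Asymptotics for Toeplitz operators

In this section we use the coordinates $z_j=(f_j/2)^{1/2}(x_{2j}\pm ix_{2j+1})$, so that
$$\pi^{-p}dz=(2\pi)^{-p}f_1\cdots f_p\,dy. \tag{4.1}$$
Now $\mathcal F$ is the Fock space of square integrable products of an entire function with $e^{-|z|^2/2}$. The kernel of $\Pi$ is $\pi^{-p}e^{z\cdot\bar z'-|z|^2/2-|z'|^2/2}$, and integration by parts gives
$$z_jT_b=T_bz_j-T_{\bar\partial_jb}. \tag{4.2}$$
The coherent states $\phi_z$ are the magnetic translates of $\phi_0=\pi^{-p/2}e^{-|\cdot|^2/2}$. Every orthogonal projector $E$ in $\mathcal F$ satisfies
$$\operatorname{Tr}E=\pi^{-p}\int\|E\phi_z\|^2dz. \tag{4.3}$$

Consider a real symbol $a$ such that
$$|\partial^\alpha a|\le C\gamma^{-|\alpha|}\quad(|\alpha|\le4),\qquad |a|\le\tfrac14\implies|\nabla a|\ge c\gamma^{-1}. \tag{4.4}$$
Let $E$ be the spectral projector of $T_a$ for $(-\infty,0)$.

### 4.1. One coherent state

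We use **Esseen's inequality** [Fel, §XVI.3]. Let $\mu,\mu_0$ be finite positive measures of equal mass on $\mathbb R$, and let $\mu_0$ have a density bounded by $K$. Then for every interval $J$ and every $S>0$, with an absolute constant $C$,
$$|\mu(J)-\mu_0(J)|\le C\int_{-S}^S\frac{|\hat\mu(s)-\hat\mu_0(s)|}{|s|}\,ds+\frac{CK}S .$$

**Proposition 4.1.** *Let $\Phi$ be the standard normal distribution function, and let $\xi=2a/|\nabla a|$. At every point $z$ where $|a|\le\frac14$,*
$$\big|\|E\phi_z\|^2-\Phi(-\xi)\big|\le C\gamma^{-1}\langle\xi\rangle^{-2}.$$

*Proof.* (a) Move the point to $0$ by a magnetic translation, and write $\gamma,\xi$ for the values there. Put $G=2(a-a(0))/|\nabla a(0)|$. Its linear part is $G_0=\bar\nu\cdot z+\nu\cdot\bar z$, with $|\nu|=1$. Let $G_1$ be $G$ times a cutoff at the scale $\gamma$, equal to $1$ for $|z|\le c\gamma$ and to $0$ for $|z|\ge2c\gamma$. Everywhere,
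$$|G|\le C\gamma,\qquad |\partial^\alpha G_1|\le C\gamma^{1-|\alpha|}\ \ (|\alpha|\le4),\qquad |G-G_0|+|G_1-G_0|\le C\gamma^{-1}|z|^2. \tag{4.5}$$

Let $U(s)=e^{isT_G}$, and define $U_0,U_1$ in the same way from $G_0,G_1$. Put
$$\psi=(T_{G_0}+i)\phi_0=(\bar\nu\cdot z+i)\phi_0 .$$
The operator $U_0(s)$ shifts the argument of the entire factor by $is\nu$ and multiplies it by $e^{is\bar\nu\cdot z-s^2/2}$. Thus
$$|U_0(s)\psi|(z)=|\psi|(z+is\nu),\qquad (U_0(s)\phi_0,\phi_0)=e^{-s^2/2}. \tag{4.6}$$

(b) Let $\hat z(s)$ be the classical trajectory: $\hat z'=-i\bar\partial G_1(\hat z)$, $\hat z(0)=0$. We claim that
$$\|\langle z-\hat z(s)\rangle^4U_1(s)\psi\|\le C\qquad\text{for }|s|\le\gamma. \tag{4.7}$$
For $|\alpha|\le4$ put $u_\alpha=(z-\hat z)^\alpha U_1(s)\psi\in\mathcal F$. We may differentiate in $s$, because $T_{G_1}$ is bounded in each norm $\|\langle z\rangle^n\cdot\|$. By (4.2),
$$\partial_su_\alpha-iT_{G_1}u_\alpha=-i\sum_j\alpha_jT_{b_j}u_{\alpha-e_j}+i\sum_{\beta\le\alpha,\,|\beta|\ge2}\binom\alpha\beta T_{(-\bar\partial)^\beta G_1}u_{\alpha-\beta},$$
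where $b_j=\bar\partial_jG_1-\bar\partial_jG_1(\hat z)=O(\gamma^{-1}|z-\hat z|)$.

The sum $Q=\sum\|u_\alpha\|^2$ is comparable to the square of the norm in (4.7). So the right-hand side has norm at most $C\gamma^{-1}Q^{1/2}$. As $T_{G_1}$ is self-adjoint, $|Q'|\le C\gamma^{-1}Q$, and (4.7) follows.

(c) Let $|s|\le S:=c_1\gamma$ with $c_1$ small. By (4.5), $|\hat z(s)+is\nu|\le Cs^2/\gamma\le|s|/2$. Therefore $|G-G_1|\le C\gamma^{-3}\langle z-\hat z(s)\rangle^4$, and Duhamel's formula with (4.7) gives
$$\|(U(s)-U_1(s))\psi\|\le C|s|\gamma^{-3}.$$
Duhamel's formula also gives
$$\big((U_1(s)-U_0(s))\psi,\psi\big)=i\int_0^s\big((G_1-G_0)U_0(s-s')\psi,\,U_1(-s')\psi\big)\,ds'.$$
The two wave packets are centred at $z'=-i(s-s')\nu$ and $z''=\hat z(-s')$. Since $|z'|\le|s|$ and $|z'-z''|\ge|s|/2$,
$$|z|^2\le C\langle s\rangle^{-2}\langle z-z'\rangle^6\langle z-z''\rangle^4 .$$
By (4.5)–(4.7) the integrand is $O(\gamma^{-1}\langle s\rangle^{-2})$. Altogether,
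$$\big|\big((U(s)-U_0(s))\psi,\psi\big)\big|\le C\gamma^{-1}|s|\langle s\rangle^{-2}\qquad(|s|\le S). \tag{4.8}$$

(d) By (4.6), the spectral measure of $\psi$ for $T_{G_0}$ is $\langle\tau\rangle^2d\Phi(\tau)$. By (4.8) and Esseen's inequality, the spectral measure of $\psi$ for $T_G$ differs from it by $O(\gamma^{-1})$ on every interval.

By (4.5), $\|\psi-(T_G+i)\phi_0\|\le C\gamma^{-1}$. Hence the spectral measure $\mu$ of $\phi_0$ for $T_G$ satisfies
$$\Big|\int_J\langle\tau\rangle^2(d\mu-d\Phi)\Big|\le C\gamma^{-1}\qquad\text{for every interval }J .$$
On one of the two half-lines with endpoint $-\xi$, the function $\langle\tau\rangle^{-2}$ is monotone with supremum $\langle\xi\rangle^{-2}$. Integrating by parts, we find that the masses of this half-line for $d\mu$ and $d\Phi$ differ by at most $C\gamma^{-1}\langle\xi\rangle^{-2}$. Both are probability measures, so the same holds for its complement. Finally, $\|E\phi_0\|^2=\mu((-\infty,-\xi))$. ∎

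### 4.2. Counting the eigenvalues

By (4.4), the set $\{|a|\le\frac18\}$ can be covered with bounded overlap by balls $B\subset\{|a|\le\frac14\}$ of radius $c\gamma$, in each of which a fixed directional derivative of $a$ is at least $c\gamma^{-1}$. By Fubini's theorem,
$$\int_B\Theta(a)\,dz\le C\operatorname{mes}B\int_{\mathbb R}\Theta(s)\,ds\qquad\forall\,\Theta\ge0. \tag{4.9}$$

**Proposition 4.2.** *Let $a$ satisfy (4.4) and equal a positive constant outside a compact set. Then*
$$\big|n(a)-\pi^{-p}\operatorname{mes}\{a<0\}\big|\le CK_a,\qquad K_a:=\int_{\operatorname{supp}\nabla a}\gamma^{-2}dz .$$

*Proof.* By (4.3) we have to integrate $\Delta(z)=\|E\phi_z\|^2-\mathbf 1_{\{a(z)<0\}}$. Take $\chi_0\in C_0^\infty(-\frac18,\frac18)$ equal to $1$ near $0$.

Where $\chi_0(a)\ne1$ we have $|a|\ge c$, so Chebyshev's inequality gives
$$|\Delta(z)|\le C\|(T_a-a(z))\phi_z\|^2\le C\int|a(z+z')-a(z)|^2e^{-|z'|^2}dz'.$$
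The integral of the last expression over all $z$ is at most $C\int|\nabla a|^2\le CK_a$.

Next, apply (4.9) with $\Theta(s)=\gamma^{-1}\langle\gamma s\rangle^{-2}$, taking $\gamma$ at the centre of $B$. This gives
$$\int_{|a|\le1/8}\gamma^{-1}\langle\xi\rangle^{-2}dz\le CK_a. \tag{4.10}$$
By Proposition 4.1, it remains to estimate $\int\chi_0(a)\Psi'(\xi)\,dz$, where $\Psi'(\xi)=\Phi(-\xi)-\mathbf 1_{\{\xi<0\}}$. This function is odd, so it has a primitive $\Psi$ which decays rapidly at both ends.

Let $\mathbf n=\nabla a/|\nabla a|$. By (4.4), $\mathbf n\cdot\nabla\xi=2+O(\gamma^{-1}|\xi|)$ and $\operatorname{div}(\chi_0(a)\mathbf n)=O(\gamma^{-1})$. Therefore, by (4.10),
$$0=\int\operatorname{div}\big(\chi_0(a)\Psi(\xi)\mathbf n\big)\,dz=2\int\chi_0(a)\Psi'(\xi)\,dz+O(K_a).\qquad∎$$

## 5. Proof of Theorem 2.1

It remains to normalize the symbols of Proposition 3.4 so that (4.4) holds.

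(a) Fix a large $R_1$. For small $k$, (3.3) gives $M\le-c$ on $R_1\le|y|\le2R_1$. Interpolating with $-1$, we modify $M$ inside so that $M\le-c$ on the whole ball $|y|\le2R_1$. Since $\omega h\ge c$ there, Proposition 3.4 remains valid. The measure of $\{M<0\}$ changes by $O(1)$. By (2.2), (2.4) and (3.3),
$$|\partial^\alpha M|\le C_\alpha\omega\gamma^{-|\alpha|},\qquad k+|M|\asymp\omega,$$
$$|M|\le k\implies\zeta\asymp k\ \text{ and }\ |\nabla M|\ge ck\gamma^{-1}.$$
So the zone $\{|M|\le k\}$ is compact and recedes to infinity as $\eta\to0$. From a point where $|M|\le2\delta k$, a gradient line of $M$ reaches $\{M=0\}$ within the distance $C\delta\gamma$. We fix $\delta$ so small that
$$\{|M|\le2\delta k\}\subset\mathcal Z(\eta). \tag{5.1}$$

(b) Let $\theta$ be smooth, odd and nondecreasing, with $\theta(s)=s$ for $|s|\le\frac12$ and $\theta(s)=1$ for $s\ge2$. Put
$$a=\theta\big(M/(\delta k)\big),\qquad w=(M/a)^{1/2}.$$
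Then $a$ satisfies (4.4). The function $s/\theta(s)$ is comparable to $\langle s\rangle$ and has a bounded derivative. Hence $w^2\asymp\omega$ and $|\nabla w|\le Cw\gamma^{-1}$. In particular, $T_w$ is invertible.

Write $w\varphi=\psi+r$ with $\psi=T_w\varphi$. By (2.9), $\|r\|^2\le CI(\varphi)$ and $\|\Pi^\perp(a\psi)\|^2\le C\|\gamma^{-1}\psi\|^2\le CI(\varphi)$. Since $M|\varphi|^2=a|\psi+r|^2$,
$$\int M|\varphi|^2=\int a|\psi|^2+O(I(\varphi)).$$

Restriction of holomorphic functions to a smaller ball is compact. So, given $R_2$, there is a subspace of $\mathcal F$ of finite codimension, independent of $\eta$, on which the ball $|y|\le R_2$ contributes at most half of $I(\varphi)$. On this subspace
$$I(\varphi)\le C\int_{|y|>R_2}h|\psi|^2+C\Big(\sup_{|y|>R_2}h\Big)I(\varphi).$$
For large $R_2$ the last term is absorbed, and we get
$$\Big|\int(M\pm C\omega h)|\varphi|^2-\int a|\psi|^2\Big|\le C_1\int_{|y|>R_2}h|\psi|^2$$
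with $C_1$ independent of $R_2$. Fix $R_2$ so large that also $C_1h\le\frac14$ for $|y|>R_2$, and put
$$a_\pm=a\pm\big(C_1h(1-a^2)+\tfrac14a^2\big).$$
The bracket is nonnegative, and it is at least $C_1h$ for $|y|>R_2$. By Proposition 3.4,
$$n(a_+)-C\le\mathsf N(\eta)\le n(a_-)+C. \tag{5.2}$$

(c) Where $|M|>2\delta k$, the symbols $a_\pm$ are locally constant, with $|a_\pm|\ge\frac34$. They are positive near infinity. Where $|M|\le2\delta k$, we have $h=o(1)$ as $\eta\to0$. So $|a_\pm|\le\frac14$ implies $|a|<\frac12$ and $|\nabla a_\pm|\ge\frac12|\nabla a|\ge c\gamma^{-1}$.

Thus Proposition 4.2 applies to $a_\pm$, and by (5.1) its error is at most $C\int_{\mathcal Z(\eta)}\gamma^{-2}$. The signs of $a_\pm$ and $M$ can differ only where $|a|\le2C_1h$. By (4.9) this set has measure at most $C\int_{\mathcal Z(\eta)}h$. From (4.1), (5.2) and Proposition 3.1 we conclude that
$$|\mathsf N(\eta)-\mathcal N(\eta)|\le C+C\int_{\mathcal Z(\eta)}h\,dy .$$
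Since $\mathcal Z(\eta)$ contains a ball of radius $\epsilon\gamma$ and $p\ge1$, the integral is at least $c$. This completes the proof. ∎

## Appendix. An example with a strongly anisotropic metric

We show that the term $\varrho^2$ in Theorem 2.1(ii) cannot be dropped. Let $d=3$, $F=F_\infty$, $f_1=1$, $0<\kappa<1$ and $2\kappa<\sigma<1+\kappa$. Let $\beta\in C_0^\infty(-1,1)$ be nonnegative, nonzero and small in $C^1$. With $Y=\langle y\rangle$ and $L=\log(2+Y^2)$, put
$$V=-Y^{-2\kappa}\beta(t),\qquad \mu_1=Y^{-\sigma}L^{-1}\sin(Lt)\beta(t),\qquad \mu=\partial_t\mu_1,\qquad g=\operatorname{diag}(1,1+\mu,1-\mu).$$
Our assumptions hold with $\gamma=Y/2$, $\gamma_1=1$, $\varrho=Y^{-\kappa}$ and $\varrho_1=\langle t\rangle^{-2}$. So do the bounds (10.21) of [Ivr], including those on $t$-derivatives. On $\mathcal Z(\eta)$ we have $Y\asymp Y_\eta:=\eta^{-1/(4\kappa)}$.

(a) Define $\mathsf l^0$, $M^0$ and $\mathcal N^0$ with $V$ in place of $V^*$. Take $h=Y^{2\kappa-2\sigma}L^{-2}$, which satisfies (2.6). The formula for $V^*$ and the bounds (2.7) entered the proof only through Lemma 3.3, so we check that lemma directly.

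Up to terms confined to bounded $|y|$,
$$(\mathsf q-\mathsf l^0)(u,r)=(Q_\mu u,r),\qquad Q_\mu=P_2\mu P_2-P_3\mu P_3 .$$
Part (b) of the proof of the lemma is unchanged, as $m_0=0$. In part (a), integration by parts gives
$$(Q_\mu u,r)=-(Q_{\mu_1}u,\partial_tr)-(Q_{\mu_1}\partial_tu,r).$$
Two applications of (2.10) at fixed $t$ give $\|Q_{\mu_1}\varphi\|\le C\|\rho h^{1/2}\varphi\|$ on $\mathcal F$. So the lemma holds, and therefore
$$\mathsf N(\eta)=\mathcal N^0(\eta)+o\big(Y_\eta^{2+2\kappa-2\sigma}\big).$$

(b) On the other hand, $V^*=V+\sqrt{1-\mu^2}-1\le V-\frac12\mu^2$. The number $M$ is the minimum of $\mathsf l_y(u)$ under the condition $u(0)=1$. Test it with the minimizer for $M^0$, which by (3.2) is close to $1$ on $|t|\le1$. We get $M\le M^0-cY^{-2\sigma}$ for large $|y|$ and small $k$.

Near the circle $\{M^0=0\}$ we have $|\nabla M^0|\asymp Y_\eta^{-2\kappa-1}$. So $\{M<0\}$ extends beyond this circle by at least $cY_\eta^{1+2\kappa-2\sigma}$. With (a), this gives
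$$\mathcal N(\eta)-\mathsf N(\eta)\ge cY_\eta^{2+2\kappa-2\sigma}\to\infty,$$
whereas $\int_{\mathcal Z(\eta)}\gamma^{-2}+\int\gamma^{-s}=O(1)$ for $s>2$. As $\sigma\downarrow2\kappa$, the exponent tends to that of $\int_{\mathcal Z(\eta)}\varrho^2\asymp Y_\eta^{2-2\kappa}$.

## Comments

The asymptotics (2.5) is due to V. Ivrii [Ivr]. Leading terms were found earlier by A. Sobolev [Sob], H. Tamura [Tam] and G. Raikov [Rai]. Reduction to an operator on the lowest Landau level is standard in that literature; see also C. Fernández and G. Raikov [FR]. Section 3 carries it out with relative precision $h$, by using the Dirichlet-to-Neumann function $M$ as the symbol. Proposition 3.1 is a form of the weak coupling expansion of B. Simon [Sim]. For sharp remainders in dimension 2 by a pseudodifferential effective Hamiltonian, see M. Dimassi and A. T. Duong [DD].

The closest precedent for Proposition 4.1 is the central limit theorem of S. Zelditch and P. Zhou [ZZ]. They obtain the normal profile, with an error of the same order, on compact Kähler manifolds by means of the Boutet de Monvel–Sjöstrand parametrix. We also need the integrable factor $\langle\xi\rangle^{-2}$, and we replace the parametrix by the moment bound (4.7). Following a coherent state along its classical trajectory goes back to K. Hepp [Hep], and was applied to trace formulas in [CRR]. Weighting a measure to obtain a non-uniform Berry–Esseen bound is a classical device; see [Bob].
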